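\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Sample}{\mathsf{Sample}}
\newcommand{\Greedy}{\mathsf{Greedy}}

\title{A Short Proof of the Trade-offs for Secretary and\\
Online Matching Problems with Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Antoniadis, Gouleakis, Kleer and Kolev gave deterministic algorithms with
predictions for (i) the secretary problem, (ii) online bipartite matching and
(iii) the graphic matroid secretary problem. These algorithms beat the ratio
$1/e$ when the predictions are accurate, and remain constant-competitive when
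they are not. We give a short, self-contained proof of all three trade-offs,
for the full range of parameters. The original proofs for (ii) and (iii) must
control the interference between two policies that run on the same input. We
show that choosing one policy with a biased coin does at least as well, and
that a deterministic algorithm can read this coin off the order of the first
$\lceil\sqrt n\,\rceil$ arrivals. The resulting bounds for (ii) and (iii) are
somewhat stronger than the original ones.
\end{abstract}

\section{Introduction}
An online algorithm with machine learned advice should profit from good advice
and survive bad advice. Antoniadis, Gouleakis, Kleer and Kolev~\cite{AGKK}
proved that deterministic algorithms can do both in three selection problems
with random arrivals. This note gives a simpler proof of their result.

To see the idea, think of a landlord who has several flats, meets applicants in
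random order, and has a forecast of the rent of each flat. One policy is to
hold out for roughly the forecast rents. Another is to ignore the forecast and
learn from the early applicants. The algorithms of~\cite{AGKK} follow these
policies one after the other. Flats let under the first policy are then
unavailable to the second, and the analysis has to bound the damage.

If the landlord tosses a coin and follows only one policy, there is no damage
to bound. But the trade-off might get worse, and the algorithm is no longer
deterministic. For matchings and forests, we show that the trade-off does not
get worse and that the arrival order can supply the coin.

\subsection{Models and contributions}
In each problem, $n$ objects arrive in uniformly random order, $n$ is known,
weights are nonnegative, and decisions are irrevocable. An algorithm has
\emph{ratio} $\rho$ if its expected weight is at least $\rho\cdot\OPT$, where
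$\OPT>0$ is the offline optimum. There is a set $R$ of \emph{resources}, and
for each $r\in R$ the algorithm receives a prediction $p_r^*\ge0$ of a value
$x_r$ specified below. The \emph{prediction error}, unknown to the algorithm, is
$\eta=\max_{r\in R}|p_r^*-x_r|$.

\paragraph{Secretary problem.}
Each object has a weight, and at most one object may be selected. There is a
single resource $r$, with $x_r=\OPT$.

\paragraph{Online bipartite matching with vertex arrivals.}
The objects are the nodes $L$ of an edge-weighted bipartite graph on $L\cup R$.
Each arrives with its edges and may be matched to an unmatched neighbor. The
value $x_r$ is the weight of the edge at $r$ in an optimal matching $\psi$, or
$0$ if there is none. As in~\cite{AGKK}, $\psi$ is an optimal matching that
minimizes $\eta$.

\paragraph{Graphic matroid secretary problem.}
The objects are the weighted edges of a connected loopless graph $G=(V,E)$, and
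the selected edges must form a forest. Here $R=V$, and $x_v$ is the largest
weight of an edge at $v$.

\subsubsection*{Meta Result}
The following statement collects Theorems 3.1, 4.1 and 5.3 of~\cite{AGKK},
which are the detailed form of the meta result of that paper. For $c>1$, let
$a<b$ be the two solutions in $(0,1)$ of $-x\ln x=1/(ce)$. In terms of the
Lambert function, $a=\exp W_{-1}(-1/(ce))$ and $b=\exp W_0(-1/(ce))$. We write
$z^+=\max\{z,0\}$.

\begin{theorem}[Meta Result~\cite{AGKK}]\label{thm:meta}
For every $\lambda\ge0$ and each row of the table below, there is a
deterministic polynomial time algorithm that has
\begin{enumerate}
\item[i)] ratio $\alpha\,(1-\Delta/\OPT)^+-o(1)$ whenever $\eta\le\lambda$; and
\item[ii)] ratio $\beta-o(1)$ for every $\eta$.
\end{enumerate}
\begin{center}\upshape
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llccc}
\toprule
Problem & Parameters & $\alpha$ & $\beta$ & $\Delta$\\
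\midrule
Secretary & $c>1$ & $b-a$ & $\frac1{ce}$ & $\lambda+\eta$\\
Bipartite matching & $c>d\ge1$ & $\frac{d-1}{2c}$ & $\frac1c\ln\frac cd$
  & $(\lambda+\eta)|\psi|$\\
Graphic matroid & $c>d\ge1$ & $\frac12\left(\frac1d-\frac1c\right)$
  & $\frac{d-1}{c^2}$ & $2(\lambda+\eta)|V|$\\
\bottomrule
\end{tabular}
\end{center}
For fixed $c$ and $d$, the $o(1)$ terms tend to $0$ as $n\to\infty$, uniformly
over instances.
\end{theorem}

\begin{remark}\upshape
The qualitative form~\cite[Theorem 1.1]{AGKK} follows. Each row allows
$\alpha>1/e>\beta>0$: take $c$ large in the first, $c=d+1$ large in the second,
and $c$ large with $d$ slightly above $1$ in the third. Put $P=\max_r p_r^*$
and $\lambda=\varepsilon P/|R|$. If $\eta\le\lambda$, then
$\OPT\ge(1-\varepsilon)P$ and $\Delta\le4\varepsilon P$, so the ratio in i)
exceeds $1/e$ for small $\varepsilon$ and large $n$.
\end{remark}

The proof rests on two lemmas. Lemma~\ref{lem:sample} is the standard analysis
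of the prediction-free policy, done once for all three problems.
Lemma~\ref{lem:coin} provides the coin. For matchings and forests we analyze
each policy alone, average the results, and compare with the table in one line.

Several steps of~\cite{AGKK} are thereby no longer needed. We do not estimate
the probability that a node, or a pair of nodes, survives one policy and is
available to the next (Lemma C.5 and Claim E.2 there). We do not reanalyze a
policy conditioned on such survival (Lemma E.3). The charging argument with two
types of proxies (proof of Theorem 5.3 and Claim 5.4) also disappears, because
the same coin can choose an acyclic orientation of the graph. For the secretary
problem the original argument is already short, and we only streamline it.

\subsection{Related work}
We first credit the ingredients, all of which are proved below, and then
mention later work.

\paragraph{Algorithms without predictions.}
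The classical stopping rule is due to Lindley~\cite{L} and Dynkin~\cite{D}.
The policy $\Sample$ and its backward analysis are due to Kesselheim et
al.~\cite{KRTV}. Its version for forests is from~\cite{AGKK}, which builds on
Babaioff et al.~\cite{BIKK} and Soto et al.~\cite{STV}. The threshold greedy
policy and its factor $1/2$ for matchings appear in~\cite{AGKK}, following
Aggarwal et al.~\cite{AGKM}. Orienting a graph by a node order or its reverse
is an idea of Korula and P\'al~\cite{KP}.

\paragraph{Coins and derandomization.}
A random choice between two policies is a common baseline for algorithms with
predictions; see, e.g.,~\cite{CJS}. It is suggested
in~\cite[Section 4.3]{AGKK} as a route to better \emph{randomized} matching
algorithms. For the secretary problem it falls short when $c$ is
large~\cite[Appendix A.2]{AGKK}. Extracting random bits from the arrival order
was studied by Borodin and Karavasilis~\cite{BK} and by Borodin, Karavasilis
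and Zhang~\cite{BKZ}. Lemma~\ref{lem:coin} is a variant of their comparison of
the first two arrivals. Our contribution is the observation that these tools
together give the deterministic matching and graphic trade-offs for all
parameters.

\paragraph{Later work.}
Balkanski et al.~\cite{BCGY} use linear programming to improve the secretary
trade-off between exact and arbitrary predictions. Beyhaghi, He and
Musco~\cite{BHM} treat matroids and matchings when every weight is predicted.
Without predictions, randomized algorithms for all matroids with ratios $1/4$
and $1/e$ were given by Singla~\cite{S} and Huang~\cite{H}. We use none of
these results.

\section{Preliminaries}
We put the three problems in a common notation and prove the two lemmas.

\subsection{Notation}
Let $o_1,\dots,o_n$ be the objects in order of arrival, and let
$S_i=\{o_1,\dots,o_i\}$. We write $\E[\mathcal A]$ for the expected weight
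selected by an algorithm $\mathcal A$.

Each problem has a bipartite graph $B$ between objects and resources, with edge
weights $w$. For matching, $B$ is the input graph. A secretary is joined to the
single resource, and an edge of $G$ is joined to its two endpoints; in both
cases the edges of $B$ carry the weight of the object. Our algorithms select an
object by matching it in $B$. Note that
\begin{equation}\label{eq:opt}
B\text{ has a matching of weight }\OPT.
\end{equation}
For forests, root each tree of an optimal solution and match each edge to its
endpoint farther from the root.

Fix a tie-breaking order $\prec$ on the objects, in which arrived objects can
be compared.\footnote{The proofs in~\cite{AGKK} also rely on this. They assume
distinct values in Section 3, order the edges in Section 5.2, and treat the
optimal matching as a function of the set of arrived nodes in Appendix C. One
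can compare the descriptions of objects lexicographically, so names are needed
only for objects that are otherwise identical.} For a set $S$ of objects, let
$M(S)$ be a maximum weight matching of $B[S\cup R]$, computed by a fixed
polynomial time algorithm from the $\prec$-sorted list of $S$. Thus $M(S)$ does
not depend on the order in which $S$ arrived.

Predictions are used only through the thresholds $t_r=(p_r^*-\lambda)^+$. By
the definition of $\eta$,
\begin{equation}\label{eq:thr}
\eta\le\lambda\quad\Longrightarrow\quad
(x_r-\lambda-\eta)^+\le t_r\le x_r\quad\text{for all }r\in R.
\end{equation}

\subsection{The prediction-free policy}
For an edge $(o,r)$ of $B$, let $K(o,r)$ consist of the two endpoints of $o$ in
the graphic problem, and let $K(o,r)=\{r\}$ in the other two problems. Let
$k\in\{1,2\}$ be the size of these sets.

\medskip
\begin{algorithm}[H]
Select nothing in rounds $1,\dots,s$.\\
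In each round $i>s$, \emph{propose} the edge $(o_i,r)$ of $M(S_i)$ at $o_i$, if
there is one. Select it if all resources in $K(o_i,r)$ are still unmatched.
\caption{$\Sample(s)$}
\end{algorithm}

\begin{lemma}\label{lem:sample}
For $2\le s<n$, the output of $\Sample(s)$ is feasible. It has ratio
$\frac sn\ln\frac ns$ if $k=1$, and ratio $\frac{s(n-s)}{n(n-1)}$ if $k=2$.
\end{lemma}

\begin{proof}
The output is a matching of $B$. In the graphic problem, suppose that all edges
of a cycle but one have been selected. They are matched to distinct nodes of
the cycle, so at most one node of the cycle is unmatched. The remaining edge is
therefore refused.

Fix $i>s$. By~\eqref{eq:opt}, $\E[w(M(S_i))]\ge\frac in\OPT$. Given $S_i$, the
object $o_i$ is uniform in $S_i$. So the proposal of round $i$ has expected
weight at least $\OPT/n$, where no proposal counts as $0$.

Condition on $S_i$ and $o_i$. This fixes the proposal and its set $K$. Reveal
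$o_{i-1},o_{i-2},\dots,o_{s+1}$ in this order. Just before $o_j$ is revealed,
$S_j$ is known and $o_j$ is uniform in it. At most $k$ of its $j$ objects are
matched into $K$ by $M(S_j)$. Hence, with probability at least
$\prod_{j=s+1}^{i-1}(1-k/j)$, no earlier proposal uses a resource of $K$, in
which case the proposal of round $i$ is selected. The product telescopes, and
summing over $i$ gives the ratios
\begin{align*}
k=1:&\qquad \frac1n\sum_{i=s+1}^n\frac{s}{i-1}\ \ge\ \frac sn\ln\frac ns,\\
k=2:&\qquad \frac1n\sum_{i=s+1}^n\frac{s(s-1)}{(i-1)(i-2)}
 =\frac{s(s-1)}n\Bigl(\frac1{s-1}-\frac1{n-1}\Bigr)
 =\frac{s(n-s)}{n(n-1)}.\qedhere
\end{align*}
\end{proof}

\subsection{A coin from the arrival order}
Let $q=\lceil\sqrt n\,\rceil$. Call a deterministic algorithm \emph{delayed} if
it selects nothing in the first $q$ rounds, and its later decisions depend on
those rounds only through the set $S_q$. For example, $\Sample(s)$ is delayed
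when $s\ge q$.

Let $\mathcal A_1,\dots,\mathcal A_h$ be delayed algorithms with feasible
outputs, and let $\gamma_1,\dots,\gamma_h\ge0$ have sum $1$. Their
\emph{mixture} with these coefficients is the following deterministic
algorithm.

\medskip
\begin{algorithm}[H]
Split $(0,q]$ into half-open intervals $I_1,\dots,I_h$ of lengths
$\gamma_1q,\dots,\gamma_hq$.\\
Observe $q$ objects, and let $J$ be the round in which the $\prec$-smallest of
them arrived.\\
From round $q+1$ on, follow the algorithm $\mathcal A_j$ for which $J\in I_j$.
\caption{The mixture $\mathcal A$}
\end{algorithm}

\begin{lemma}\label{lem:coin}
The mixture satisfies
$\E[\mathcal A]\ge\sum_j\gamma_j\,\E[\mathcal A_j]-\frac hq\OPT$.
\end{lemma}

\begin{proof}
Condition on $o_{q+1},\dots,o_n$. This fixes $S_q$, and hence the output of
every $\mathcal A_j$, while $J$ remains uniform on $\{1,\dots,q\}$. The
interval $I_j$ contains at least $\gamma_jq-1$ integers. Therefore
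$\E[\mathcal A]\ge\sum_j(\gamma_j-1/q)\,\E[\mathcal A_j]$, and each
$\E[\mathcal A_j]$ is at most $\OPT$.
\end{proof}

From now on $n$ is large enough that each sample size $s$ used below satisfies
$2\le q\le s<n$.

\section{Secretary problem}
Here we keep the algorithm of~\cite{AGKK}. Let $t$ be the threshold of the
single resource. Call an object a \emph{record} if it is better than all
earlier ones, with ties broken by $\prec$. We let $M(S)$ match the best object
of $S$, so that $\Sample(s)$ selects the first record after round $s$.

\medskip
\begin{algorithm}[H]
Select the first record $o_i$ such that either $i>bn$, or $i>an$ and $o_i$ has
weight at least $t$.
\caption{Secretary algorithm with a prediction}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:meta} for the secretary problem]
By Lemma~\ref{lem:sample} and the choice of $a$ and $b$, both
$\Sample(\lfloor an\rfloor)$ and $\Sample(\lfloor bn\rfloor)$ have ratio
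$1/(ce)-o(1)$. If $t>\OPT$, the algorithm coincides with the latter. If
$t\le\OPT$, it does at least as well as the former on every arrival order.
Indeed, if some record arrives after round $an$, then so does the best object,
which meets the threshold. So the algorithm selects a record after round $an$,
and this is at least as heavy as the first such record. This proves ii).

If $\eta\le\lambda$, then $(\OPT-\lambda-\eta)^+\le t\le\OPT$
by~\eqref{eq:thr}. With probability at least $b-a-1/n$, the best object arrives
in a round in $(an,bn]$. The algorithm then stops by that round, with weight at
least $t$. This proves i).
\end{proof}

\section{Online bipartite matching with random arrivals}
The policy that trusts the predictions is the following delayed algorithm. We
state it for a subgraph $H$ of $B$ so that it can be reused in the next
section.

\medskip
\begin{algorithm}[H]
Select nothing in rounds $1,\dots,q$.\\
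In each round $i>q$, consider the edges $(o_i,r)$ of $H$ with $r$ unmatched and
$w(o_i,r)\ge t_r$. Select a heaviest one, if there is any, breaking ties by a
fixed order on $R$.
\caption{$\Greedy(H)$}
\end{algorithm}

\begin{theorem}\label{thm:match}
Let $\gamma\in[0,1]$. The mixture of $\Sample(\lfloor n/e\rfloor)$ and
$\Greedy(B)$, with coefficients $\gamma$ and $1-\gamma$, has ratio
$\gamma/e-o(1)$. If $\eta\le\lambda$, it has ratio
\[
\frac\gamma e+\frac{1-\gamma}2
\Bigl(1-\frac{(\lambda+\eta)|\psi|}{\OPT}\Bigr)^{+}-o(1).
\]
\end{theorem}

This gives the second row of Theorem~\ref{thm:meta}. Take $\gamma=1/d$. Since
$\ln y\le y/e$ and $c>d\ge1$,
\[
\frac1c\ln\frac cd\le\frac1{de}=\frac\gamma e
\qquad\text{and}\qquad
\frac{d-1}{2c}\le\frac{d-1}{2d}=\frac{1-\gamma}2.
\]

\begin{proof}[Proof of Theorem~\ref{thm:match}]
By Lemma~\ref{lem:sample}, $\Sample(\lfloor n/e\rfloor)$ has ratio $1/e-o(1)$.

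Suppose that $\eta\le\lambda$. Let $Y_u$ be the weight of the edge that
$\Greedy(B)$ selects at node $u$, or $0$ if there is none. Consider
$(\ell,r)\in\psi$ with $\ell\notin S_q$. If $r$ is already matched when $\ell$
arrives, then $Y_r\ge t_r$. Otherwise $(\ell,r)$ is among the edges considered,
by~\eqref{eq:thr}, and so $Y_\ell\ge t_r$. The sum of all $Y_u$ is twice the
selected weight, and $\Pr[\ell\notin S_q]=1-q/n$. Using~\eqref{eq:thr} again,
\[
2\,\E[\Greedy(B)]\ge\Bigl(1-\frac qn\Bigr)\sum_{(\ell,r)\in\psi}t_r
\ge\Bigl(1-\frac qn\Bigr)\bigl(\OPT-(\lambda+\eta)|\psi|\bigr)^+.
\]
Both claims now follow from Lemma~\ref{lem:coin}.
\end{proof}

\section{Graphic matroid secretary problem}
Number the nodes of $G$. Let $B_{\min}$ be the subgraph of $B$ that joins each
edge of $G$ only to its smaller endpoint, and let $B_{\max}$ join it only to
its larger endpoint. Every matching of $B_{\min}$ selects a forest, since the
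smallest node of a cycle would be matched twice. The same holds for
$B_{\max}$, using the largest node. So $\Greedy(B_{\min})$ and
$\Greedy(B_{\max})$ have feasible outputs.

\begin{theorem}\label{thm:graph}
Let $\gamma\in[0,1]$. The mixture of $\Sample(\lfloor n/2\rfloor)$,
$\Greedy(B_{\min})$ and $\Greedy(B_{\max})$, with coefficients $\gamma$,
$\frac{1-\gamma}2$ and $\frac{1-\gamma}2$, has ratio $\gamma/4-o(1)$. If
$\eta\le\lambda$, it has ratio
\[
\frac\gamma4+\frac{1-\gamma}2
\Bigl(1-\frac{(\lambda+\eta)|V|}{\OPT}\Bigr)^{+}-o(1).
\]
\end{theorem}

This gives the third row of Theorem~\ref{thm:meta}, even with $\Delta$ halved.
Take $\gamma=\frac1c+\bigl(1-\frac1d\bigr)$, which lies in $(0,1)$ because
$c>d\ge1$. Since $yz\le(y+z)^2/4$,
\[
\frac{d-1}{c^2}\le\frac1c\Bigl(1-\frac1d\Bigr)\le\frac{\gamma^2}4\le\frac\gamma4
\qquad\text{and}\qquad
\frac12\Bigl(\frac1d-\frac1c\Bigr)=\frac{1-\gamma}2.
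\]

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
For $s=\lfloor n/2\rfloor$ we have $s(n-s)\ge n(n-1)/4$. So $\Sample(s)$ has
ratio $1/4$ by Lemma~\ref{lem:sample}.

Suppose that $\eta\le\lambda$. For each $v\in V$, fix a heaviest edge $e_v$ at
$v$. Its weight is $x_v\ge t_v$, by~\eqref{eq:thr}. In one of $B_{\min}$ and
$B_{\max}$, the only neighbor of $e_v$ is $v$. If $e_v\notin S_q$, then
$\Greedy$ on that graph matches $v$, either to $e_v$ or to an earlier edge, and
collects at least $t_v$ there. We also have $\sum_vx_v\ge\OPT$,
by~\eqref{eq:opt}. Summing over $v$ and using~\eqref{eq:thr},
\[
\E[\Greedy(B_{\min})]+\E[\Greedy(B_{\max})]
\ge\Bigl(1-\frac qn\Bigr)\sum_{v\in V}t_v
\ge\Bigl(1-\frac qn\Bigr)\bigl(\OPT-(\lambda+\eta)|V|\bigr)^+.
\]
Both claims now follow from Lemma~\ref{lem:coin}.
\end{proof}

All the algorithms above are deterministic. Apart from comparisons, each
computes at most one maximum weight matching per round, so it runs in
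polynomial time. This completes the proof of Theorem~\ref{thm:meta}.

\section{Conclusion}
The matching and graphic trade-offs of~\cite{AGKK} are attained by following a
single policy, chosen according to the order of a short prefix of the input.
They therefore do not require two policies to share an instance. The bounds of
Theorems~\ref{thm:match} and~\ref{thm:graph} are linear in $\gamma$, and we do
not claim that they are optimal. It is natural to ask how much can be gained in
these two problems by letting the policies cooperate, as they do in the
secretary problem.

\end{document}
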